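\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\iHC}{\mathrm{iHC}}
\newcommand{\Nor}{\mathrm{N}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\gup}{\bar{\gamma}_0}
\newcommand{\glo}{\underline{\gamma}_0}

\title{A short proof of the detection boundary\\
for sparse signals in correlated noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hall and Jin showed that, when noise correlations decay polynomially, the
detectability of a sparse signal is governed by the diagonal of the inverse
correlation matrix, and that innovated higher criticism is optimal in the
Toeplitz case. We give a short and self-contained proof of their lower and
upper bounds. For the lower bound, the signal is added one residue class at a
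time. Each step is a problem in white noise, and is settled by Jensen's
inequality, with no truncation and no second moment calculation. The upper
bound needs only the inequalities of Markov and Chebyshev. In both parts,
decay of correlation enters through a single polynomial approximation
of~$1/x$.
\end{abstract}

\section{Introduction}

Ingster \cite{Ing} and Donoho and Jin \cite{DJ} determined how strong a sparse
signal must be if it is to be detected in white Gaussian noise, and the latter
authors showed that higher criticism (HC) succeeds down to that level. Hall and
Jin \cite{HJ} carried the theory over to noise with polynomially decaying
correlations. Their main result consists of a lower bound, valid for all tests,
and an upper bound, attained by \emph{innovated higher criticism} (iHC). For
Toeplitz correlation matrices the two bounds meet. These statements are
Theorems 3.1, 4.2 and 5.1 of \cite{HJ}, and we prove all three here.

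The original argument runs through ten lemmas. It uses Jaffard's theorem
\cite{Jaf} to obtain entrywise decay of the inverse correlation matrix and of
its triangular factor. The lower bound comes from a truncated second moment of
the likelihood ratio, in which pairs of signal configurations are sorted by
their number of near coincidences. The upper bound calls on the Hungarian
construction.

None of these tools turns out to be necessary. The main reason is that
undetectability is preserved by addition: if each of a fixed number of
independent random signals is undetectable in a given noise, then so is their
sum. We may therefore cut the signal into pieces, each carried by a widely
spaced arithmetic progression. On such a progression the noise contains white
noise, of just the right variance, as an independent summand. Interactions
between neighboring coordinates never have to be computed. The white noise
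bound is itself proved in a few lines, so that the proofs of the three theorems
quote only textbook facts.

Section \ref{sec:model} sets up the model. Sections
\ref{sec:lower}--\ref{sec:toep} state the lower bound, the upper bound and the
Toeplitz case. Section \ref{sec:disc} discusses the sources of the ideas and the
role of the assumptions. The theorems are proved in Section \ref{sec:proofs},
and the two lemmas that they need are in the Appendix.

\section{Sparse signal model and review of the uncorrelated case}
\label{sec:model}

\subsection{Model}

We observe
\[
X=\mu+Z,\qquad Z\sim\Nor(0,\Sigma_n),
\]
where $\Sigma_n$ is a known $n\times n$ correlation matrix with inverse
$\Omega_n$. Fix $\beta\in(1/2,1)$ and $r>0$, and put
$m=\lfloor n^{1-\beta}\rfloor$ and $A_n=\sqrt{2r\log n}$. Let $S$ be a uniformly
distributed $m$-subset of $\{1,\dots,n\}$, independent of $Z$, with indicator
vector $1_S$. The problem is to test
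\begin{equation}\label{eq:test}
H_0\colon\ \mu=0\qquad\text{against}\qquad H_1^{(n)}\colon\ \mu=A_n1_S .
\end{equation}
Let $J=\{k:\sqrt n\le k\le n-\sqrt n\}$. The signal rarely visits the other
coordinates:
\begin{equation}\label{eq:edge}
P\{S\not\subset J\}\le m(n-|J|)/n=O(n^{1/2-\beta})\to0 .
\end{equation}
Throughout, $\|\cdot\|$ is the Euclidean norm of a vector or the spectral norm
of a matrix, $e_k$ is the $k$th coordinate vector, and $\phi$ and $\bar\Phi$ are
the standard normal density and survival function.

\subsection{The boundary for white noise}

When $\Sigma_n=I_n$, detection is possible above the curve $r=\rho^*(\beta)$ and
impossible below it \cite{DJ,Ing}, where
\[
\rho^*(\beta)=
\begin{cases}
\beta-1/2, & 1/2<\beta\le3/4,\\
(1-\sqrt{1-\beta})^2, & 3/4<\beta<1.
\end{cases}
\]
We use the formula for $\rho^*$, but not the result.

\section{Lower bound to detectability}\label{sec:lower}

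\subsection{Matrices with polynomial decay}

Fix $\lambda>1$, $c_0>0$ and $M>0$. Let $\Theta_n^*=\Theta_n^*(\lambda,c_0,M)$
consist of the $n\times n$ correlation matrices such that
\begin{equation}\label{eq:class}
|\Sigma_n(j,k)|\le M(1+|j-k|)^{-\lambda}\quad\text{for all }j,k,
\qquad \Sigma_n\ge c_0I_n .
\end{equation}
Inequalities between matrices refer to the positive semi-definite order. In
\cite{HJ} the last condition is printed as $\|\Sigma_n\|\ge c_0$, but it is used
there as a bound on the smallest eigenvalue. Section \ref{sec:cond} shows that
it has to be read in that way. For a sequence $\Sigma_n\in\Theta_n^*$, define
\[
\gup=\limsup_{n\to\infty}\,\max_{k\in J}\Omega_n(k,k),\qquad
\glo=\liminf_{n\to\infty}\,\min_{k\in J}\Omega_n(k,k).
\]

\subsection{The lower bound}

By Lemma \ref{lem:band}, $\Omega_n$ is close in spectral norm to a matrix whose
bandwidth $K$ does not depend on $n$. On a residue class modulo $K$, then,
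$\Omega_n$ is nearly diagonal. A signal confined to that class, and to $J$, is
essentially no easier to detect than in white noise of variance $1/\gup$. This
accounts for the constant in the following theorem.

\begin{theorem}[{\cite[Theorem 3.1]{HJ}}]\label{thm:lower}
Suppose that $\Sigma_n\in\Theta_n^*$ and $\gup\, r<\rho^*(\beta)$. Then the total
variation distance between the laws of $X$ under the two hypotheses in
\eqref{eq:test} tends to $0$. Hence, for every sequence of tests, the two error
probabilities have a sum that tends to $1$.
\end{theorem}

\section{Innovated higher criticism and the upper bound}\label{sec:upper}

\subsection{The statistic}

We recall the construction of \cite{HJ}, column by column. Let $U_n$ be the
inverse of the lower triangular Cholesky factor of $\Sigma_n$, so that
$U_n\Sigma_nU_n'=I_n$ and $U_n'U_n=\Omega_n$. Its $k$th column $u_k$ satisfies
$\|u_k\|^2=\Omega_n(k,k)$. Given an integer bandwidth $b_n\ge1$, let $\tilde u_k$
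agree with $u_k$ in rows $k,\dots,k+b_n-1$ and vanish elsewhere. Put
\[
v_k=\tilde u_k/\|\tilde u_k\|,\qquad Y_k=v_k'U_nX,\qquad p_k=2\bar\Phi(|Y_k|).
\]
(The vector $Y$ is called $V_n(b_n)X$ in \cite{HJ}.) With
$p_{(1)}\le\dots\le p_{(n)}$ the ordered $p$-values,
\begin{equation}\label{eq:ihc}
\iHC_n^*(b_n)=\frac1{\sqrt{2b_n-1}}\;
\max_{j:\,1/n\le p_{(j)}\le1/2}\;
\frac{j-np_{(j)}}{\sqrt{np_{(j)}(1-p_{(j)})}} .
\end{equation}
An empty maximum is taken to be $-\infty$.

\subsection{The upper bound}

Each $Y_k$ has noise of unit variance, and at most signal locations its mean is
close to $A_n\sqrt{\Omega_n(k,k)}$. The effective value of $r$ is thus at least
$\glo r$.

\begin{theorem}[{\cite[Theorem 4.2]{HJ}}]\label{thm:upper}
Suppose that $\Sigma_n\in\Theta_n^*$ and $\glo\, r>\rho^*(\beta)$. Let
$b_n=\lceil\log n\rceil$ and $z_n=(\log n)^2$ or, more generally, let
\[
b_n\to\infty,\qquad z_n=n^{o(1)},\qquad
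z_n>6\sqrt{b_n}\,\log n\quad\text{for large }n .
\]
Then both error probabilities of the test that rejects $H_0$ when
$\iHC_n^*(b_n)\ge z_n$ tend to $0$. For each $\gamma>\rho^*(\beta)/r$, the
convergence is uniform over the matrices in $\Theta_n^*$ with
$\min_{k\in J}\Omega_n(k,k)\ge\gamma$.
\end{theorem}

\section{Application to Toeplitz matrices}\label{sec:toep}

Let $f$ be an even spectral density on $(-\pi,\pi)$, with Fourier coefficients
$a_k=(2\pi)^{-1}\int_{-\pi}^{\pi}f(\theta)e^{-ik\theta}\,d\theta$ and $a_0=1$.
Write $\Sigma_n(f)=(a_{j-k})_{1\le j,k\le n}$ and
\[
C(f)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{d\theta}{f(\theta)} .
\]
In this setting the two bounds coincide.

\begin{theorem}[{\cite[Theorem 5.1]{HJ}}]\label{thm:toep}
Suppose that $f\ge c_0>0$ almost everywhere and that
$|a_k|\le M(1+|k|)^{-\lambda}$ with $\lambda>1$. Then
$\Sigma_n(f)\in\Theta_n^*$ and $\gup=\glo=C(f)$. Consequently, the sum of the
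error probabilities tends to $1$ for every test if $C(f)\,r<\rho^*(\beta)$, and
to $0$ for the test of Theorem \ref{thm:upper} if $C(f)\,r>\rho^*(\beta)$.
\end{theorem}

\section{Discussion}\label{sec:disc}

\subsection{Connection to earlier work}

The theorems are due to Hall and Jin \cite{HJ}, and we have kept two of their
devices: the comparison of experiments by adding noise, and the splitting of the
$Y_k$ into subsequences of independent variables. The choice of threshold in the
power calculation, and the use of Chebyshev's inequality there, follow Donoho
and Jin \cite{DJ}. We do not revisit the further results of \cite{HJ}, which
concern standard HC, clustered signals and strong dependence.

The closest later work that we know is that of Fan, Jin and Yao \cite{FJY}. They
color the graph of a sparse precision matrix in order to prove a lower bound for
classification, so the use of color classes in a lower bound is not new. Jin and
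Ke \cite{JK} state the analogue for detection and refer to \cite{FJY} for the
method, which they describe as a subtle analysis of the Hellinger distance
combined with coloring. Our residue classes are the color classes of a band
matrix. We combine them with the classical subadditivity of total variation
under convolution, and because the comparison is made in spectral norm, no entry
of $\Omega_n$ has to vanish. In other directions, Arias-Castro, Cand\`es and
Plan \cite{ACP} treat regression with weakly correlated designs, and Cai and Wu
\cite{CW} treat general mixtures of independent observations.

Both lemmas rest on known ideas. Lemma \ref{lem:band}(a) says that the inverse
of a nearly banded matrix is nearly banded; see Bickel and Lindner \cite{BL},
and Demko, Moss and Smith \cite{DMS} for the use of polynomial approximation. In
Lemma \ref{lem:white}, placing one signal in each block is a standard device.
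The estimate for a single block is the soft covering argument of information
theory, as in Hayashi \cite{Hay} and Hou and Kramer \cite{HK}. We observe that
this estimate, with its exponent chosen suitably, gives both branches of
$\rho^*$ exactly.

\subsection{The conditions on the correlation matrix}\label{sec:cond}

The two remarks in this subsection are not used in the proofs.

First, the eigenvalue bound in \eqref{eq:class} cannot be dropped. Take
$f(\theta)$ proportional to $|\theta|^{1/2}$. Then $a_k=O(|k|^{-3/2})$, and
$\Omega_n(k,k)=\max_{x\ne0}x_k^2/(x'\Sigma_nx)\le C(f)<\infty$ by the
Cauchy--Schwarz inequality. Since $\sum_ka_k=f(0)=0$, the variance of
$\sum_jZ_j$ is $-\sum_k\min(n,|k|)\,a_k=O(\sqrt n)$. The signal shifts
$\sum_jX_j$ by $mA_n$, so for $\beta<3/4$ it is detectable for every $r>0$.

Second, Theorem \ref{thm:lower} remains true without the decay condition in
\eqref{eq:class}, at the price of quoting a deep result. The paving theorem of
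Marcus, Spielman and Srivastava \cite{MSS} provides, for each $\varepsilon>0$,
an integer $K$ with the following property: the index set of any symmetric
matrix $T$ with zero diagonal can be partitioned into $K$ sets whose coordinate
projections satisfy $\|P_iTP_i\|\le\varepsilon\|T\|$. Applied to the
off-diagonal part of $(\Omega_n(j,k))_{j,k\in J}$, whose norm is at most
$2/c_0$, this gives sets $J_1,\dots,J_K$ satisfying \eqref{eq:pave} below. The
only other property of these sets used in Section \ref{sec:prooflower} is
$N|S\cap J_i|\le|J_i|$. By Markov's inequality, it holds for all $i$ with
probability at least $1-KNm/n\ge1-K/\log n$, which suffices.

\section{Proofs of main results}\label{sec:proofs}

We omit the subscript $n$ from $\Sigma$, $\Omega$, $U$, $A$ and $b$, and take
$n$ to be large.

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:prooflower}

Write $d(\cdot,\cdot)$ for the total variation distance between the laws of two
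random vectors. It is convex in each law, and it does not increase when the same
independent vector is added to both arguments.

Choose $\delta>0$ so that $\gamma=\gup+3\delta$ satisfies
$\gamma r<\rho^*(\beta)$, and take $K$ and $B$ from Lemma \ref{lem:band}. Let
$J_1,\dots,J_K$ be the residue classes of $J$ modulo $K$, and let $P_i$ be the
coordinate projection onto $J_i$. As $P_iBP_i$ is diagonal,
\begin{equation}\label{eq:pave}
\|P_i\Omega P_i\|\le\max_{k\in J_i}|B(k,k)|+\delta
\le\max_{k\in J}\Omega(k,k)+2\delta\le\gamma .
\end{equation}
Since
$\|\Omega^{1/2}P_i\Omega^{1/2}\|=\|\Omega^{1/2}P_i\|^2=\|P_i\Omega P_i\|$,
this says that $\Sigma\ge\gamma^{-1}P_i$. Thus, for each $i$,
\begin{equation}\label{eq:split}
Z\overset{d}{=}\gamma^{-1/2}P_iW+Z^{(i)},
\end{equation}
where $W\sim\Nor(0,I_n)$ and $Z^{(i)}\sim\Nor(0,\Sigma-\gamma^{-1}P_i)$ are
independent.

By \eqref{eq:edge} and convexity, it is enough to bound $d(\mu+Z,Z)$
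conditionally on $S\subset J$ and on the numbers $|S\cap J_i|$, uniformly in
their values. Under this conditioning the sets $S\cap J_i$ are independent, and
each is uniform among the subsets of $J_i$ of its size. Add the independent
pieces $P_1\mu,\dots,P_K\mu$ to $Z$ one at a time. The triangle inequality,
followed by \eqref{eq:split}, gives
\[
d(\mu+Z,\,Z)\le\sum_{i=1}^Kd(P_i\mu+Z,\,Z)
\le\sum_{i=1}^Kd\bigl(\sqrt\gamma\,P_i\mu+P_iW,\;P_iW\bigr).
\]
Each term on the right is a white noise problem on $J_i$. Let
$N=\lfloor n/(m\log n)\rfloor=n^{\beta+o(1)}$, so that
$N|S\cap J_i|\le n/\log n\le|J_i|$. Lemma \ref{lem:white}, with
$a=\sqrt\gamma A$, shows that for each fixed $s\in(0,1]$,
\begin{equation}\label{eq:exponent}
d(\mu+Z,\,Z)^2\le\frac{K^2m}{2sN^s}\,n^{\gamma rs(1+s)}
=n^{1-\beta(1+s)+\gamma rs(1+s)+o(1)} .
\end{equation}

If $\beta\le3/4$, take $s=1$. If $\beta>3/4$, take $s=w/(1-w)$ with
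$w=\sqrt{1-\beta}<1/2$. In either case
\[
\beta(1+s)-1=\rho^*(\beta)\,s(1+s),
\]
both sides being $2\beta-1$ in the first case and $w$ in the second. The exponent
in \eqref{eq:exponent} therefore tends to
$s(1+s)\{\gamma r-\rho^*(\beta)\}<0$. \qed

\subsection{Proof of Theorem \ref{thm:upper}}

Note that $b=n^{o(1)}$. Write $Y_k=\nu_k+v_k'W$, where $\nu_k=v_k'U\mu$ and
$W=UZ\sim\Nor(0,I_n)$. The unit vectors $v_j$ and $v_k$ have disjoint supports
when $|j-k|\ge b$. So, given $\mu$, we have $Y_k\sim\Nor(\nu_k,1)$, and the $Y_k$
in any one residue class modulo $b$ are independent. Put
$R(t)=\#\{k:p_k\le t\}$.

\medskip
\emph{The null hypothesis.}
For $1\le i\le n$, the contribution $T$ of one residue class to $R(i/n)$ is
binomial with mean at most $i$. Since $e^x-1-x\le x^2$ on $[0,1]$, we have
$E\exp\{(T-ET)/\sqrt i\}\le e$, and hence
$P\{T-ET>2\sqrt i\log n\}\le e/n^2$. By a union bound, with probability at least
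$1-eb/n$,
\[
R(i/n)\le i+2b\sqrt i\,\log n\qquad\text{for all }1\le i\le n .
\]
For $1/n\le t\le1/2$, apply this with $i=\lceil nt\rceil\le2nt$ to get
\[
\frac{R(t)-nt}{\sqrt{nt(1-t)}}
\le\frac{1+2b\sqrt{2nt}\,\log n}{\sqrt{nt/2}}\le6b\log n .
\]
As $j\le R(p_{(j)})$, it follows that $\iHC_n^*\le6\sqrt b\log n<z_n$. The type
I error tends to $0$.

\medskip
\emph{The means under the alternative.}
Fix $r'$ with $\rho^*(\beta)<r'<\glo r$. Since $v_k'u_k=\|\tilde u_k\|$,
\[
\nu_k=A\|\tilde u_k\|\,1\{k\in S\}+\eta_k,\qquad
\eta_k=A\sum_{j\in S\setminus\{k\}}v_k'u_j .
\]
By Lemma \ref{lem:band}(b) and $b\to\infty$, we have
$A\|\tilde u_k\|\ge\sqrt{2r'\log n}+1$ for all $k\in J$. Next,
$\sum_j|v_k'u_j|\le\sqrt n\,\|U'v_k\|\le\sqrt{n/c_0}$. Whether we condition on
$k\in S$ or on $k\notin S$, each $j\ne k$ lies in $S$ with probability at most
$2m/n$. The conditional mean of $|\eta_k|$ is therefore at most
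\[
\varepsilon_n=2Am/\sqrt{c_0n},
\]
which tends to $0$ because $\beta>1/2$. So the expected number of indices with
$|\eta_k|>1$ is at most $\varepsilon_nn$, and the expected number of these that
lie in $S$ is at most $\varepsilon_nm$. By Markov's inequality and
\eqref{eq:edge}, with probability tending to $1$,
\begin{equation}\label{eq:good}
\#\bigl\{k:\nu_k\ge\sqrt{2r'\log n}\bigr\}\ge m/2,\qquad
\#\{k:|\nu_k|\le1\}\ge n/2 .
\end{equation}

\medskip
\emph{The power.}
Condition on a set $S$ satisfying \eqref{eq:good}; the bounds below are uniform
in $S$. The number $T$ of $Y_k$ that fall in a given set is a sum of $b$ counts
of independent events. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:var}
\Var T\le b\,ET .
\end{equation}
Writing $\rho^*=\rho^*(\beta)$, the number $q_0=\min(4\rho^*,1)$ exceeds $\rho^*$
and satisfies $1-\beta-(\sqrt{q_0}-\sqrt{\rho^*})^2=(1-q_0)/2$. Since
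$r'>\rho^*$, we can fix $q\in(0,1)$, slightly below $q_0$, and $\kappa>0$ such
that
\[
1-\beta-g>(1-q)/2+\kappa,\qquad\text{where }g=(\sqrt q-\sqrt{r'})_+^2<q .
\]
Let $\tau=\sqrt{2q\log n}$ and $t=2\bar\Phi(\tau)=n^{-q+o(1)}$. The probability
$P\{|Y_k|\ge\tau\}$ is at least $t$ for every $k$, and is at least
$\bar\Phi(\tau-\sqrt{2r'\log n})=n^{-g+o(1)}$ for $m/2$ values of $k$. Hence
\[
\Delta:=ER(t)-nt\ge n^{1-\beta-g+o(1)}\ge n^{\kappa}\sqrt{nt},
\]
and Chebyshev's inequality with \eqref{eq:var} gives
\[
P\{R(t)-nt<\Delta/2\}\le4b(nt+\Delta)/\Delta^2\le8bn^{-\kappa}\to0 .
\]

It remains to see that $j=R(t)$ is admissible in \eqref{eq:ihc}, that is, that
some $p$-value lies in $[1/n,t]$. Let $T=\#\{k:\tau\le|Y_k|\le\tau+1\}$. As
$q<1$, every index counted by $T$ has such a $p$-value. By \eqref{eq:good},
$ET\ge(n/2)\phi(\tau+2)=n^{1-q+o(1)}$, so $P\{T=0\}\le b/ET\to0$ by
\eqref{eq:var}. Thus, with probability tending to $1$,
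\[
\iHC_n^*\ge\frac{R(t)-nt}{\sqrt{2b\,nt}}\ge\frac{n^\kappa}{2\sqrt{2b}}>z_n .
\]

Apart from $\lambda$, $c_0$ and $M$, these estimates use only a lower bound for
$\min_{k\in J}\Omega(k,k)$. Replacing $\glo$ by $\gamma$ therefore gives the
uniform statement. \qed

\subsection{Proof of Theorem \ref{thm:toep}}

We have
$x'\Sigma x=(2\pi)^{-1}\int_{-\pi}^{\pi}|\sum_jx_je^{ij\theta}|^2f(\theta)\,d\theta
\ge c_0\|x\|^2$, so $\Sigma\in\Theta_n^*$. Let $g_j$ be the Fourier coefficients
of $1/f$. They are square summable, and $g_0=C(f)$. Fix $k\in J$. Convolution
with $(a_j)$ is an operator on $\ell^2(\mathbb Z)$ of norm at most
$C=\sum_j|a_j|$, and it maps $(g_{j-k})_{j\in\mathbb Z}$ to $e_k$. The truncated
vector $y=(g_{j-k})_{1\le j\le n}$ omits only terms with $|j-k|\ge\sqrt n$, and
so
\[
|C(f)-\Omega(k,k)|\le\|y-\Omega e_k\|\le\frac{\|\Sigma y-e_k\|}{c_0}
\le\frac{C}{c_0}\Bigl(\sum_{|j|\ge\sqrt n}g_j^2\Bigr)^{1/2}\to0 .
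\]
Hence $\gup=\glo=C(f)$, and Theorems \ref{thm:lower} and \ref{thm:upper}
apply. \qed

\appendix
\section{Appendix}

\subsection{Statement and proof of Lemma \ref{lem:band}}

\begin{lemma}\label{lem:band}
Let $C_0=M\sum_{j\in\mathbb Z}(1+|j|)^{-\lambda}$. For each $\delta>0$ there is
an integer $K=K(\delta,\lambda,c_0,M)$ such that the following hold for all $n$
and all $\Sigma\in\Theta_n^*$.
\begin{itemize}
\item[\rm(a)] There is a matrix $B$ with $\|\Omega-B\|\le\delta$ and $B(j,k)=0$
for $|j-k|\ge K$.
\item[\rm(b)] If $b\ge K$, then $\|\tilde u_k\|^2\ge\Omega(k,k)-C_0\delta^2$ for
all $k$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $H$ agree with $\Sigma$ where $|j-k|\le h$ and vanish elsewhere. The norm
of a symmetric matrix is at most its largest absolute row sum. So
$\|\Sigma\|,\|H\|\le C_0$, and we can choose $h=h(\delta,\lambda,c_0,M)$ to make
$\|\Sigma-H\|\le\min(c_0/2,\,c_0^2\delta/4)$. The eigenvalues of $H$ then lie in
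$[c_0/2,C_0]$, and
\[
\|\Omega-H^{-1}\|=\|\Omega(H-\Sigma)H^{-1}\|\le\delta/2 .
\]
Choose a polynomial $Q$ with $|Q(x)-1/x|\le\delta/2$ on $[c_0/2,C_0]$, and take
$B=Q(H)$ and $K=h\deg Q+1$.

(b) We have $U=G\Omega$, where $G=(U')^{-1}$ is upper triangular and
$\|G\|^2=\|\Sigma\|\le C_0$. The vector $GBe_k$ vanishes from row $k+K$ onward.
In those rows, $u_k$ therefore agrees with $G(\Omega-B)e_k$, whose squared norm
is at most $C_0\delta^2$.
\end{proof}

\subsection{Statement and proof of Lemma \ref{lem:white}}

\begin{lemma}\label{lem:white}
Let $W\sim\Nor(0,I_p)$, and let $F$ be an independent, uniformly distributed
$\ell$-subset of $\{1,\dots,p\}$. If $N$ is a positive integer with $N\ell\le p$,
then for all $a>0$ and $s\in(0,1]$,
\[
d(a1_F+W,\,W)^2\le\frac{\ell}{2sN^s}\,e^{s(1+s)a^2/2} .
\]
\end{lemma}

\begin{proof}
By Pinsker's inequality, $2d^2$ is at most the Kullback--Leibler divergence of
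the law of $a1_F+W$ from that of $W$. By symmetry, $F$ can be generated by
drawing $\ell$ disjoint blocks of size $N$ uniformly at random, and then one
uniform point from each block. The divergence is convex, and it is additive over
independent blocks. It is therefore at most $\ell\,E(\bar L\log\bar L)$, where
\[
\bar L=\frac1N\sum_{j=1}^NL_j,\qquad L_j=e^{aW_j-a^2/2},
\]
is the likelihood ratio for one block. The $L_j$ are independent and identically
distributed with mean $1$. Use symmetry, then Jensen's inequality in
$L_2,\dots,L_N$, and then the bound $s\log(1+x)\le\log(1+x^s)\le x^s$:
\[
E(\bar L\log\bar L)=E(L_1\log\bar L)
\le E\Bigl\{L_1\log\Bigl(1+\frac{L_1}{N}\Bigr)\Bigr\}
\le\frac{E(L_1^{1+s})}{sN^s}=\frac{e^{s(1+s)a^2/2}}{sN^s} .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACP}
Arias-Castro, E., Cand\`es, E. J. and Plan, Y. (2011).
Global testing under sparse alternatives: ANOVA, multiple comparisons and the
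higher criticism. \emph{Ann. Statist.} \textbf{39} 2533--2556.

\bibitem{BL}
Bickel, P. J. and Lindner, M. (2010).
Approximating the inverse of banded matrices by banded matrices with
applications to probability and statistics. arXiv:1002.4545.

\bibitem{CW}
Cai, T. T. and Wu, Y. (2012).
Optimal detection for sparse mixtures. arXiv:1211.2265.

\bibitem{DMS}
Demko, S., Moss, W. F. and Smith, P. W. (1984).
Decay rates for inverses of band matrices.
\emph{Math. Comp.} \textbf{43} 491--499.

\bibitem{DJ}
Donoho, D. and Jin, J. (2004).
Higher criticism for detecting sparse heterogeneous mixtures.
\emph{Ann. Statist.} \textbf{32} 962--994.

\bibitem{FJY}
Fan, Y., Jin, J. and Yao, Z. (2013).
Optimal classification in sparse Gaussian graphic model.
\emph{Ann. Statist.} \textbf{41} 2537--2571.

\bibitem{HJ}
Hall, P. and Jin, J. (2010).
Innovated higher criticism for detecting sparse signals in correlated noise.
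\emph{Ann. Statist.} \textbf{38} 1686--1732.

\bibitem{Hay}
Hayashi, M. (2006).
General nonasymptotic and asymptotic formulas in channel resolvability and
identification capacity and their application to the wiretap channel.
\emph{IEEE Trans. Inform. Theory} \textbf{52} 1562--1575.

\bibitem{HK}
Hou, J. and Kramer, G. (2013).
Informational divergence approximations to product distributions.
arXiv:1302.0215.

\bibitem{Ing}
Ingster, Yu. I. (1997).
Some problems of hypothesis testing leading to infinitely divisible
distributions. \emph{Math. Methods Statist.} \textbf{6} 47--69.

\bibitem{Jaf}
Jaffard, S. (1990).
Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et
quelques applications.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{7} 461--476.

\bibitem{JK}
Jin, J. and Ke, Z. T. (2014).
Rare and weak effects in large-scale inference: methods and phase diagrams.
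arXiv:1410.4578.

\bibitem{MSS}
Marcus, A. W., Spielman, D. A. and Srivastava, N. (2015).
Interlacing families II: Mixed characteristic polynomials and the
Kadison--Singer problem. \emph{Ann. of Math.} \textbf{182} 327--350.

\end{thebibliography}

\end{document}
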